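\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{High-frequency limit theorems for functionals of isotropic Gaussian fields, and the Marinucci--Peccati conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be an isotropic Gaussian field on the sphere $\Sp^d$, $d\ge2$, let $\varphi$ be a polynomial, and let $Y_\ell$ be the component of $\varphi(B)$ at frequency $\ell$. The spectrum of $B$ drives a random walk on the set of frequencies. When $\varphi$ is the $q$th Hermite polynomial, Marinucci and Peccati conjectured that $Y_\ell$ is asymptotically Gaussian whenever the $q$-step bridge of this walk from $0$ to $\ell$ has uniformly small atoms. They also conjectured that this condition is necessary and sufficient on the homogeneous spaces of all compact groups.

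We prove the first conjecture for every $q$, with a bound in total variation. We then find the exact criterion on $\Sp^d$, for every spectrum and every polynomial. For a Hermite polynomial, it only asks that the first step of the bridge tends to infinity. It follows that Gaussianity at all high frequencies forces the spectrum to decay exponentially. For spectra with algebraic decay we identify the non-Gaussian limit. Finally, we show that both implications of the second conjecture are false.
\end{abstract}

\section{Introduction}

Isotropic random fields on the sphere are the standard model for the cosmic microwave background, and departures from Gaussianity in such data are often described by applying a non-linear function to a Gaussian field, see \cite{MP11}. Only one sky can be observed, so the asymptotic parameter is the frequency. It is then important to know whether the non-linearity stays visible at high frequencies.

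We work on the unit sphere $\Sp^d\subset\R^{d+1}$, $d\ge 2$, with its uniform probability measure $dx$. Let $V_\ell$ be the space of real spherical harmonics of degree $\ell$, $n_\ell$ its dimension, and $\Pi_\ell$ the orthogonal projection onto it. Let $P_\ell$ be the Gegenbauer polynomial of degree $\ell$ and parameter $\kappa:=(d-1)/2$, normalized by $P_\ell(1)=1$, and write $P_\ell(x,y)=P_\ell(\langle x,y\rangle)$.

Let $B=(B_x)_{x\in\Sp^d}$ be a measurable, mean-square continuous, isotropic Gaussian field with $B_x\sim N(0,1)$. Its \textbf{covariance function} has the form
\begin{equation}\label{eq:cov}
K(x,y):=\E[B_xB_y]=\sum_{\ell\ge0}\Gamma_\ell P_\ell(x,y),
\end{equation}
where $\Gamma$ is a probability on $\{0,1,2,\dots\}$. The sequence $C_\ell:=\Gamma_\ell/n_\ell$ is the \textbf{angular power spectrum}.

We fix a polynomial $\varphi=\sum_{q=0}^p a_qH_q$ of degree $p\ge1$, expanded in Hermite polynomials, and a point $x\in\Sp^d$. This paper is about the \textbf{frequency components}
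\begin{equation}\label{eq:Y}
Y_\ell:=\Pi_\ell[\varphi(B)](x)=n_\ell\int_{\Sp^d}\varphi(B_y)P_\ell(x,y)\,dy,\qquad \ell\ge1.
\end{equation}
They are centered, and their law does not depend on $x$. We set $\sigma_\ell^2:=\var(Y_\ell)$ and $\widetilde Y_\ell:=Y_\ell/\sigma_\ell$, and we write $Y_\ell[q]$, $\widetilde Y_\ell[q]$ when $\varphi=H_q$. Unless otherwise stated, $\ell\to\infty$ along an arbitrary fixed sequence on which $\sigma_\ell>0$. The letter $N$ denotes a standard Gaussian variable.

The results are stated in terms of a random walk. Define $g$ by
\begin{equation}\label{eq:lin}
P_\lambda P_\mu=\sum_{\ell\ge0} g(\lambda,\mu;\ell)P_\ell .
\end{equation}
Then $g(\lambda,\mu;\cdot)$ is a probability. For $d=2$ its values are squared Clebsch--Gordan coefficients. Take independent steps $\xi_1,\xi_2,\dots$ with law $\Gamma$, put $Z_0=0$, and draw $Z_k$ from $g(Z_{k-1},\xi_k;\cdot)$. The Markov chain $(Z_k)$ is the \textbf{frequency walk} of $B$. Note that $Z_1=\xi_1$. Conditioning on $\{Z_q=\ell\}$ gives the \textbf{bridge} from $0$ to $\ell$.

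The study of \eqref{eq:Y} was started by Marinucci and Peccati. On compact Abelian groups they proved in \cite{MP08} that the Fourier coefficients of $H_q(B)$ are asymptotically Gaussian if and only if
\begin{equation}\label{eq:MP}
\max_{1\le r\le q-1}\ \sup_{\lambda}\ \Pb(Z_r=\lambda\mid Z_q=\ell)\longrightarrow0 .
\end{equation}
In \cite{MP10} (see also \cite[Chapter 7]{MP11}) they introduced the frequency walk on $\Sp^2$, obtained sufficient conditions of this form for $q=2,3$, and left two conjectures.
\begin{itemize}
\item \textbf{Weak conjecture.} On $\Sp^2$, condition \eqref{eq:MP} implies $\widetilde Y_\ell[q]\overset{d}{\to}N(0,1)$, for every $q\ge2$.
\item \textbf{Strong conjecture.} On a homogeneous space of any compact group, the analogue of \eqref{eq:MP} is necessary and sufficient for the asymptotic Gaussianity of the frequency components of $H_q(B)$.
\end{itemize}
To the best of our knowledge, both have remained open. The many later limit theorems for non-linear functionals on spheres (e.g. \cite{MW14,MR15,DMM26}) mostly concern another regime, in which the Gaussian field varies and one studies the integral of $\varphi(B)$.

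\subsection{Spherical case}

Our main result is a necessary and sufficient condition, with no assumption on the spectrum.

\begin{theorem}\label{thm:main}
Let $B$ and $\varphi$ be as above. As $\ell\to\infty$, statements (a) and (b) below are equivalent:
\begin{enumerate}
\item[(a)] $\widetilde Y_\ell\overset{d}{\to}N(0,1)$;
\item[(b)] for every fixed $\lambda\ge0$, $\ \sum_{q=2}^p q!\,a_q^2\,\Pb(Z_1=\lambda,\ Z_q=\ell)=o(\sigma_\ell^2)$.
\end{enumerate}
In particular, for $q\ge2$, one has $\widetilde Y_\ell[q]\overset{d}{\to}N(0,1)$ if and only if
\begin{equation}\label{eq:escape}
\Pb(Z_1=\lambda\mid Z_q=\ell)\longrightarrow0\qquad\text{for every fixed }\lambda\ge0 .
\end{equation}
\end{theorem}

Since \eqref{eq:MP} implies \eqref{eq:escape}, the weak conjecture is true. Condition \eqref{eq:escape} involves only one time of the bridge, and no uniformity in $\lambda$.

\begin{remark}\label{rem:fdd}
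Under (b), the finite-dimensional distributions are asymptotically Gaussian too. Given $x_1,\dots,x_k$, the normalized components at these points converge jointly to a centered Gaussian vector along any subsequence on which their covariances $P_\ell(x_i,x_j)$ converge.
\end{remark}

The sufficiency part comes from explicit bounds. For $v\in V_\ell\setminus\{0\}$, let $F_v$ be the variable $\int H_q(B_y)v(y)dy$ divided by its standard deviation. Set
\[
\Delta_\ell:=\sum_{r=1}^{q-1}\sum_{\lambda\ge0}\Pb(Z_r=\lambda\mid Z_q=\ell)^2 .
\]
We always have $\Delta_\ell\le q-1$, and \eqref{eq:MP} is equivalent to $\Delta_\ell\to0$.

\begin{theorem}\label{thm:quant}
Let $q\ge2$. There is a constant $c$, depending only on $d$ and $q$, such that for all $\ell\ge1$ with $\Pb(Z_q=\ell)>0$ and all $R\ge1$,
\begin{align}
\sup_{v\in V_\ell\setminus\{0\}}d_{TV}(F_v,N)&\le c\sqrt{\Delta_\ell},\label{eq:q1}\\
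d_{TV}(\widetilde Y_\ell[q],N)&\le c\max_{1\le r\le q-1}\Pb(Z_r\le R\mid Z_q=\ell)+c\,R^{-1/10}\sqrt{\Delta_\ell}.\label{eq:q2}
\end{align}
\end{theorem}

Thus \eqref{eq:MP} gives more than was conjectured: all the harmonic coefficients of degree $\ell$ become Gaussian, uniformly.

The product in \eqref{eq:q2} resembles a factorization used by Leonenko, Maini, Nourdin and Pistolato \cite{LMNP}. For a Euclidean field with separable covariance, they observe that each normalized contraction norm is a product of bounded factors, so that a single vanishing factor yields a central limit theorem. For the converse, they show that one contraction controls all the others, an idea we adapt in reducing to one time of the bridge. A spherical covariance is not separable, but invariance under rotations splits every block of the chaos kernel into a radial weight, given by the bridge, and an angular tensor. Condition \eqref{eq:MP} sees only the radial factor. We prove that the angular factor is small by itself once the intermediate frequencies are large.

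Theorem \ref{thm:main} places a strong restriction on the spectrum.

\begin{corollary}\label{cor:analytic}
Let $p\ge2$, and suppose that $\widetilde Y_\ell\overset{d}{\to}N(0,1)$ as $\ell\to\infty$ through all the integers with $\sigma_\ell>0$. Then $\sum_\ell\Gamma_\ell e^{\varepsilon\ell}<\infty$ for some $\varepsilon>0$.
\end{corollary}

A contrast between exponential and algebraic spectra was already observed for small $q$ in \cite{MP10}. Example \ref{ex:exp} locates the transition for all $p\ge2$: if $C_\ell\asymp(\ell+1)^\alpha e^{-a\ell}$ with $a>0$, the central limit theorem holds exactly when $\alpha\ge-(d+1)/2$. (We write $u\asymp v$ when $u/v$ stays between two positive constants.)

We next describe the limit for algebraic spectra. Assume that $C_\ell>0$ for large $\ell$, and that
\begin{equation}\label{eq:reg}
C_{\ell+1}/C_\ell\to1,\qquad \sup_{\mu\ge\ell/2}C_\mu=O(C_\ell)
\end{equation}
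as $\ell\to\infty$ through all the integers. This covers every regularly varying spectrum. Let $\nu_x$ be the law of the point reached from $x$ by following a geodesic in a uniform direction for an independent time uniform in $[0,\pi]$.

\begin{theorem}\label{thm:noncentral}
Under \eqref{eq:reg}, one has $\sigma_\ell^2\sim\E[\varphi'(N)^2]\,\Gamma_\ell$ and
\[
\widetilde Y_\ell\overset{d}{\longrightarrow}N\left(\frac{\int\varphi'(B_y)^2\,\nu_x(dy)}{\E[\varphi'(N)^2]}\right)^{1/2},
\]
with $N$ independent of $B$. The limit is not Gaussian if $p\ge2$.
\end{theorem}

\subsection{Other homogeneous spaces}\label{sec:other}

The strong conjecture is stated informally in \cite{MP10}. It has an unambiguous meaning when a compact group acts transitively on a space $\mathbb M$, and $L^2(\mathbb M;\C)$ is a sum of pairwise inequivalent irreducible subspaces $V_\ell$. In that case one lets $n_\ell P_\ell(x,y)$ be the reproducing kernel of $V_\ell$ and keeps the definitions \eqref{eq:cov}--\eqref{eq:MP}. This recovers the Abelian and the spherical settings. The conjecture already fails in this class, for connected Lie groups.

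\begin{theorem}\label{thm:strong}
Let $q\ge2$.
\begin{enumerate}
\item[(i)] On $\Sp^d$ there is an isotropic Gaussian field for which $\widetilde Y_\ell[q]\overset{d}{\to}N(0,1)$ along all the integers, while \eqref{eq:MP} fails along every subsequence.
\item[(ii)] On $(\Sp^3)^q$, acted upon by $U(2)^q$, there are an invariant real Gaussian field and a sequence of distinct frequencies along which \eqref{eq:MP} holds, while $\widetilde Y_\ell[q]$ and its real part have non-Gaussian limits.
\end{enumerate}
\end{theorem}

We do not give an exact criterion on general homogeneous spaces, and we do not treat non-polynomial $\varphi$.

\subsection{Plan of the paper}
Section \ref{sec:prel} collects the known facts that we use. Theorems \ref{thm:main}, \ref{thm:quant} and \ref{thm:noncentral} and Corollary \ref{cor:analytic} are proved in Section \ref{sec:proofs}. Section \ref{sec:ex} treats two families of spectra, the second of which gives Theorem \ref{thm:strong}(i). Section \ref{sec:beyond} proves Theorem \ref{thm:strong}(ii). A lemma on sums of multiple integrals is left to the Appendix.

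\section{Preliminaries}\label{sec:prel}

\subsection{Elements of Gaussian analysis}

We refer to \cite{NP12} for this material. Write $B_y=X(e_y)$, where $X$ is an isonormal process on a real Hilbert space $\mathcal H$ and $\langle e_y,e_{y'}\rangle=K(y,y')$. The multiple integrals satisfy $I_q(e_y^{\otimes q})=H_q(B_y)$ and $\E[I_q(f)^2]=q!\|f\|^2$ for symmetric $f$.

We identify a tensor $u\otimes w$ with the operator $\langle w,\cdot\rangle u$. For a Hilbert--Schmidt operator $A$, the Schatten norm $\|A\|_4$ is defined by $\|A\|_4^4=\tr[(AA^*)^2]=\tr[(A^*A)^2]$. It is a norm, and $\|A\|_4\le\|A\|_{\HS}$. If $f\in\mathcal H^{\odot q}$ is viewed as an operator $A$ from $\mathcal H^{\otimes(q-r)}$ to $\mathcal H^{\otimes r}$, its $r$th contraction satisfies $\|f\otimes_rf\|=\|A\|_4^2$.

We use two developments of the Fourth Moment Theorem of Nualart and Peccati \cite{NuP05}.

\begin{theorem}\label{thm:known}
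\begin{enumerate}
\item[(i)] {\rm(Nourdin--Peccati \cite[Section 5.2]{NP12})} If $q\ge2$, $f\in\mathcal H^{\odot q}$ and $\|f\|=1$, then
\[
d_{TV}\big(I_q(f)/\sqrt{q!},N\big)\le c_q\max_{1\le r\le q-1}\|f\otimes_rf\|.
\]
\item[(ii)] {\rm(Peccati--Tudor \cite{PT05})} Consider a sequence of vectors of multiple integrals of fixed orders, whose covariance matrices converge. If every coordinate has a Gaussian limit in law, then so does the vector.
\end{enumerate}
\end{theorem}

\subsection{Classical results on spherical harmonics}

The facts below are in \cite[Chapters 6 and 9]{AAR} and \cite[Chapters IV, VII and VIII]{Sz}. The spaces $V_\ell$ are irreducible and pairwise inequivalent under $SO(d+1)$, and $n_\ell\asymp(\ell+1)^{d-1}$. By Schur's lemma, an equivariant linear map from $V_k$ into an orthogonal representation is a multiple of an isometry, and two such maps defined on $V_k$ and $V_{k'}$, $k\ne k'$, have orthogonal ranges.

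The \textbf{zonal harmonic} $z_{\ell,x}:=\sqrt{n_\ell}\,P_\ell(x,\cdot)$ belongs to $V_\ell$, and $\langle z_{\ell,x},z_{\ell,y}\rangle=P_\ell(x,y)\in[-1,1]$. The quantity
\begin{equation}\label{eq:sym}
g(\lambda,\mu;\ell)/n_\ell=\int P_\lambda(x,y)P_\mu(x,y)P_\ell(x,y)\,dy
\end{equation}
is non-negative and symmetric in its three indices. A product of elements of $V_\lambda$ and $V_\mu$ has components only at the frequencies $|\lambda-\mu|\le\ell\le\lambda+\mu$, so $g$ vanishes outside this range.

For $\ell\ge1$ and $0<\theta<\pi$ one has $|P_\ell(\cos\theta)|\le c(\ell\sin\theta)^{-\kappa}$, with $c=c(d)$. Together with Darboux's asymptotic formula, this gives the weak convergence
\begin{equation}\label{eq:weak}
z_{\ell,x}(y)^2\,dy\longrightarrow\nu_x(dy).
\end{equation}
Since $\kappa\ge1/2$ and $|P_k|\le1$, we also have $|P_k(\cos\theta)|\le c(k\sin\theta)^{-1/2}$. Hence, for all $k,\ell\ge1$,
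\begin{equation}\label{eq:gbound}
g(\ell,k;\ell)\le c\int_0^\pi n_\ell P_\ell(\cos\theta)^2(\sin\theta)^{2\kappa}\,|P_k(\cos\theta)|\,d\theta\le c\int_0^\pi|P_k(\cos\theta)|\,d\theta\le c\,k^{-1/2}.
\end{equation}
Finally, the leading coefficient of $P_\ell$ is $\asymp2^\ell(\ell+1)^{-\kappa}$, and for fixed $\varepsilon>0$
\begin{equation}\label{eq:cosh}
P_\ell(\cosh\varepsilon)\asymp(\ell+1)^{-\kappa}e^{\varepsilon\ell}.
\end{equation}

Put $\Gamma^{(q)}_\ell:=\Pb(Z_q=\ell)$. Iterating \eqref{eq:lin} shows that $\Pb(Z_{r+s}=\ell\mid Z_r=\lambda)$ is the coefficient of $P_\ell$ in $P_\lambda K^s$. Therefore
\begin{equation}\label{eq:walk}
K^q=\sum_\ell\Gamma^{(q)}_\ell P_\ell,\qquad
\Pb(Z_r=\lambda,\ Z_{r+s}=\ell)=\sum_\mu\Gamma^{(r)}_\lambda\Gamma^{(s)}_\mu g(\lambda,\mu;\ell).
\end{equation}
It follows that $\Pi_\ell[H_q(B)]$ has covariance $q!\,\Gamma_\ell^{(q)}P_\ell(x,y)$, and that $\sigma_\ell^2=\sum_{q=1}^pq!\,a_q^2\,\Gamma^{(q)}_\ell$.

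\section{Proof of Theorems \ref{thm:main}, \ref{thm:quant} and \ref{thm:noncentral}}\label{sec:proofs}

We first treat $\varphi=H_q$, where the work is to estimate contractions. We then pass to general polynomials, and end with the two results on the decay of the spectrum.

\subsection{Factorization of the kernel and proof of Theorem \ref{thm:quant}}

In this subsection $c$ depends only on $d$ and $q$, and may change from line to line. Fix $\ell\ge1$ with $\Gamma_\ell^{(q)}>0$, and $r,s\ge1$ with $r+s=q$. The radial factor is the probability
\[
\pi(\lambda,\mu):=\Gamma^{(r)}_\lambda\Gamma^{(s)}_\mu g(\lambda,\mu;\ell)/\Gamma^{(q)}_\ell .
\]
By \eqref{eq:walk}, its marginals are $\Pb(Z_r=\cdot\mid Z_q=\ell)$ and $\Pb(Z_s=\cdot\mid Z_q=\ell)$. To define the angular factor, note that for $v\in V_\ell$
\[
\Big\|\int v(y)\,z_{\lambda,y}\otimes z_{\mu,y}\,dy\Big\|^2=\iint v(y)v(y')(P_\lambda P_\mu)(y,y')\,dy\,dy'=\frac{g(\lambda,\mu;\ell)}{n_\ell}\|v\|^2 .
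\]
So, whenever $g(\lambda,\mu;\ell)>0$,
\begin{equation}\label{eq:J}
J^\ell_{\lambda\mu}v:=\Big(\frac{n_\ell}{g(\lambda,\mu;\ell)}\Big)^{1/2}\int v(y)\,z_{\lambda,y}\otimes z_{\mu,y}\,dy
\end{equation}
is an equivariant isometry from $V_\ell$ into $V_\lambda\otimes V_\mu$, which does not depend on $B$. For a set $D$ of pairs, define the Hilbert--Schmidt operator on $L^2(\Sp^d)$
\[
\Psi_Dv:=\sum_{(\lambda,\mu)\in D}\sqrt{\pi(\lambda,\mu)}\;J^\ell_{\lambda\mu}v,
\]
where terms with $\pi(\lambda,\mu)=0$ are omitted. We write $\Psi$ when $D$ contains all pairs. The next lemma is a form of the Wigner--Eckart theorem.

\begin{lemma}\label{lem:fact}
Let $v\in V_\ell$ be a unit vector. Then $F_v=I_q(f)/\sqrt{q!}$ with $\|f\|=1$, and $f$, viewed as an operator from $\mathcal H^{\otimes s}$ to $\mathcal H^{\otimes r}$, has the same non-zero singular values as $\Psi v$. In particular $\|f\otimes_rf\|=\|\Psi v\|_4^2$.
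\end{lemma}

\begin{proof}
The kernel $f$ is a positive multiple of $\int v(y)\,e_y^{\otimes r}\otimes e_y^{\otimes s}dy$. By \eqref{eq:walk}, the map $e_y^{\otimes r}\mapsto\sum_\lambda(\Gamma_\lambda^{(r)})^{1/2}z_{\lambda,y}$ preserves inner products, so it extends to an isometry on the closed span of the $e_y^{\otimes r}$. The same holds with $s$ in place of $r$. By \eqref{eq:J}, the tensor product of these two isometries sends the above integral to $(\Gamma_\ell^{(q)}/n_\ell)^{1/2}\Psi v$. Since $\|\Psi v\|_{\HS}=1$, it sends $f$ to $\Psi v$.
\end{proof}

The central estimate of the paper is the following.

\begin{proposition}\label{prop:key}
Let $D\subset\{(\lambda,\mu):\lambda\le\mu\}$.
\begin{enumerate}
\item[(i)] For every unit vector $v\in V_\ell$, one has $\|\Psi_Dv\|_4^4\le c\,\Delta_\ell$.
\item[(ii)] If moreover $\lambda>R\ge1$ for all $(\lambda,\mu)\in D$, then $\|\Psi_Dz_{\ell,x}\|_4^4\le c\,R^{-1/5}\Delta_\ell$.
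\end{enumerate}
The same holds with the roles of $\lambda$ and $\mu$ exchanged.
\end{proposition}

\begin{proof}
Since $(J^\ell_{\lambda\mu}v)^*=J^\ell_{\mu\lambda}v$, the last sentence follows by taking adjoints and exchanging $r$ and $s$. Let $\pi'$ and $\pi''$ be the two marginals of $\pi\mathbf 1_D$. For every unit vector $v\in V_\ell$,
\begin{equation}\label{eq:mass}
\|\Pi_\lambda(\Psi_Dv)\|_{\HS}^2=\pi'(\lambda),\qquad\|(\Psi_Dv)\Pi_\mu\|_{\HS}^2=\pi''(\mu).
\end{equation}

\textit{Step 1: averaging over $V_\ell$.} Let $(v_i)$ be an orthonormal basis of $V_\ell$, and set
\[
S':=\sum_i(\Psi_Dv_i)(\Psi_Dv_i)^*,\qquad S'':=\sum_i(\Psi_Dv_i)^*(\Psi_Dv_i).
\]
These symmetric operators do not depend on the basis, so they commute with rotations. By Schur's lemma they act as scalars on each space of spherical harmonics. Computing traces with \eqref{eq:mass} gives
\begin{equation}\label{eq:S}
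S'=n_\ell\sum_\lambda\frac{\pi'(\lambda)}{n_\lambda}\Pi_\lambda,\qquad S''=n_\ell\sum_\mu\frac{\pi''(\mu)}{n_\mu}\Pi_\mu .
\end{equation}
If $(\lambda,\mu)\in D$ and $\pi(\lambda,\mu)>0$, then $\ell\le\lambda+\mu\le2\mu$, whence $n_\ell\le c\,n_\mu$. Therefore
\begin{equation}\label{eq:delta}
\delta:=n_\ell\sum_\mu\frac{\pi''(\mu)^2}{n_\mu}\le c\,\Delta_\ell .
\end{equation}

\textit{Step 2: proof of (i).} Let $A:=(\Psi_Dv)^*(\Psi_Dv)$. Choosing $v_1=v$ shows that $0\le A\le S''$. By \eqref{eq:mass} and \eqref{eq:S},
\[
\|\Psi_Dv\|_4^4=\tr(A^2)\le\tr(AS'')=\delta\le c\,\Delta_\ell .
\]

\textit{Step 3: moving the pole.} Set $\rho_y:=(\Psi_Dz_{\ell,y})(\Psi_Dz_{\ell,y})^*$ and $h(x,y):=\tr(\rho_x\rho_y)$. We have to bound $h(x,x)$. Note that $h\ge0$, because the operators $\rho_y$ are positive.

Let $\Phi$ be the linear map on $V_\ell\otimes V_\ell$ with $\Phi(v\otimes w)=(\Psi_Dv)(\Psi_Dw)^*$. It takes values in the Hilbert space of Hilbert--Schmidt operators, and it is equivariant. Its own Hilbert--Schmidt norm satisfies
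\begin{equation}\label{eq:Phi}
\|\Phi\|_{\HS}^2=\sum_{i,j}\|(\Psi_Dv_i)(\Psi_Dv_j)^*\|_{\HS}^2=\tr[(S'')^2]=n_\ell\,\delta .
\end{equation}
(For $d=2$ this replaces the orthogonality of Wigner's $6j$ symbols. Recoupling coefficients are the main tool in \cite{MP10}.) Now expand the polynomial map $y\mapsto z_{\ell,y}\otimes z_{\ell,y}$ in spherical harmonics. By \eqref{eq:J}, its value at $x$ is
\[
z_{\ell,x}\otimes z_{\ell,x}=\sum_k\sqrt{n_k}\int z_{k,x}(y)\,z_{\ell,y}\otimes z_{\ell,y}\,dy=\sum_k\sqrt{g(\ell,\ell;k)}\;J^k_{\ell\ell}z_{k,x}.
\]
Here and below, $k$ runs over the finitely many indices with $g(\ell,\ell;k)>0$. By Schur's lemma, $\Phi J^k_{\ell\ell}$ is $s_k$ times an isometry for some $s_k\ge0$, and these maps have mutually orthogonal ranges. The maps $J^k_{\ell\ell}$ also have mutually orthogonal ranges. Since $\rho_x=\Phi(z_{\ell,x}\otimes z_{\ell,x})$, we obtain
\begin{equation}\label{eq:h}
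h(x,y)=\sum_kh_kP_k(x,y),\qquad h_k=g(\ell,\ell;k)\,s_k^2,\qquad\sum_kn_ks_k^2\le\|\Phi\|_{\HS}^2 .
\end{equation}

\textit{Step 4: proof of (ii).} Let $M\ge1$. By \eqref{eq:sym}, $g(\ell,\ell;k)=n_k\,g(\ell,k;\ell)/n_\ell$. Hence \eqref{eq:gbound} and \eqref{eq:delta}--\eqref{eq:h} give
\[
\sum_{k>M}h_k=\frac1{n_\ell}\sum_{k>M}g(\ell,k;\ell)\,n_ks_k^2\le c\,M^{-1/2}\Delta_\ell .
\]
For small $k$ we use the positivity of $h$. The reproducing property gives $\int z_{\ell,y}\otimes z_{\ell,y}\,dy=n_\ell^{-1}\sum_iv_i\otimes v_i$, so that $\int\rho_y\,dy=S'/n_\ell$. As $|P_k|\le1$, \eqref{eq:mass} and \eqref{eq:S} yield
\[
h_k=n_k\int h(x,y)P_k(x,y)\,dy\le n_k\int h(x,y)\,dy=n_k\sum_{\lambda>R}\frac{\pi'(\lambda)^2}{n_\lambda}\le c\,n_kR^{1-d}\Delta_\ell .
\]
Since $\sum_{k\le M}n_k\le cM^d$, we conclude that
\[
h(x,x)=\sum_kh_k\le c\,\big(M^dR^{1-d}+M^{-1/2}\big)\Delta_\ell .
\]
Choose $M=R^{2/5}$. Then $M^dR^{1-d}=R^{1-3d/5}\le R^{-1/5}$, because $d\ge2$.
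\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By Theorem \ref{thm:known}(i) and Lemma \ref{lem:fact}, it suffices to bound $\|\Psi v\|_4^2$ for each $r$, with $v$ a unit vector. Split the pairs into $\{\lambda\le\mu\}$ and $\{\mu<\lambda\}$. The triangle inequality and Proposition \ref{prop:key}(i) give \eqref{eq:q1}.

For \eqref{eq:q2}, note that $\widetilde Y_\ell[q]=F_v$ with $v=z_{\ell,x}$. Split the pairs into $\{R<\lambda\le\mu\}$, $\{R<\mu<\lambda\}$ and $D_0:=\{\min(\lambda,\mu)\le R\}$. Proposition \ref{prop:key}(ii) handles the first two sets. For the third,
\[
\|\Psi_{D_0}v\|_4^2\le\|\Psi_{D_0}v\|_{\HS}^2=\pi(D_0)\le\Pb(Z_r\le R\mid Z_q=\ell)+\Pb(Z_s\le R\mid Z_q=\ell).\qedhere
\]
\end{proof}

\subsection{Reduction to the first step and proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:first}
If \eqref{eq:escape} holds, then $\widetilde Y_\ell[q]\to N$ in total variation.
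\end{lemma}

\begin{proof}
Let $1\le r\le q-1$ and let $\lambda$ satisfy $\Pb(Z_r=\lambda)>0$. Choose $\lambda'$ with $\gamma:=\Pb(Z_1=\lambda'\mid Z_r=\lambda)>0$. By the Markov property,
\[
\gamma\,\Pb(Z_r=\lambda\mid Z_q=\ell)\le\Pb(Z_1=\lambda'\mid Z_q=\ell)\longrightarrow0 .
\]
So, for fixed $R$, the first term in \eqref{eq:q2} tends to zero. The second is at most $cR^{-1/10}$, and $R$ is arbitrary.
\end{proof}

For necessity we must rule out that non-Gaussian chaotic components add up to a Gaussian limit. This is done by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:sum}
Let $F_n=\sum_{q=1}^pI_q(f_{q,n})$ have symmetric kernels and unit variance. If $F_n\overset{d}{\to}N(0,1)$, then $\sup_{\|e\|=1}\|f_{q,n}\otimes_1e\|\to0$ for each $2\le q\le p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\widetilde Y_\ell=\sum_{q=1}^pI_q(f_{q,\ell})$, and let $w_q(\ell):=q!\|f_{q,\ell}\|^2=q!\,a_q^2\,\Gamma_\ell^{(q)}/\sigma_\ell^2$. Condition (b) says that
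\begin{equation}\label{eq:b}
w_q(\ell)\,\Pb(Z_1=\lambda\mid Z_q=\ell)\longrightarrow0\qquad\text{for all }\lambda\ge0\text{ and }2\le q\le p,
\end{equation}
where the product is read as $0$ if $w_q(\ell)=0$.

Assume \eqref{eq:b}. Every subsequence has a further subsequence along which all the $w_q(\ell)$ converge. The components with limiting weight zero vanish in $L^2$. The component $q=1$ is Gaussian. Each remaining component satisfies \eqref{eq:escape}, and has a Gaussian limit by Lemma \ref{lem:first}. Theorem \ref{thm:known}(ii) now gives (a). Applying it to the components at several points gives Remark \ref{rem:fdd}.

Assume (a), let $q\ge2$ with $w_q(\ell)>0$, and take $r=1$ in Lemma \ref{lem:fact}. By \eqref{eq:mass}, which holds for any set $D$,
\[
\Pb(Z_1=\lambda\mid Z_q=\ell)=\|\Pi_\lambda(\Psi z_{\ell,x})\|_{\HS}^2\le n_\lambda\|\Psi z_{\ell,x}\|_{\rm op}^2 .
\]
Hence the left-hand side of \eqref{eq:b} is at most $q!\,n_\lambda\sup_{\|e\|=1}\|f_{q,\ell}\otimes_1e\|^2$. This tends to zero by Lemma \ref{lem:sum}.
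\end{proof}

\subsection{Proof of Corollary \ref{cor:analytic}}

We adapt the truncated weights used for convolution tails by Rudin \cite{Ru73} and by Foss and Korshunov \cite{FK07}. Suppose that $\E[e^{\varepsilon\xi_1}]=\infty$ for every $\varepsilon>0$. Given $\varepsilon$, we can then choose $b$ so that $w(\ell):=e^{\min(\varepsilon\ell,b)}$ satisfies $\E[w(\xi_1)]=2$. The function $w$ is non-decreasing and $w(\ell+\ell')\le w(\ell)w(\ell')$. Since $Z_q\le\xi_1+\dots+\xi_q$, we get $\E[w(Z_q)]\le2^q$.

Fix $\lambda$ with $\Gamma_\lambda>0$. On the event $\{\xi_1=\dots=\xi_{p-1}=\lambda\}$ we have $\xi_p\le Z_p+Z_{p-1}\le Z_p+p\lambda$, and so $w(Z_p)\ge e^{-\varepsilon p\lambda}w(\xi_p)$. As $w\ge1$,
\[
\E\big[(w(Z_p)-1)\mathbf 1_{\{Z_1=\lambda\}}\big]\ge\Gamma_\lambda^{p-1}\big(2e^{-\varepsilon p\lambda}-1\big).
\]
Let $\eta>0$. By Theorem \ref{thm:main} there is $L$, independent of $\varepsilon$, such that $\Pb(Z_1=\lambda,Z_p=\ell)\le\eta\sum_{q=1}^p\Pb(Z_q=\ell)$ for all $\ell>L$. (If $\sigma_\ell=0$, the left-hand side is zero.) The expectation above is therefore at most $e^{\varepsilon L}-1+\eta\,p\,2^p$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives $\Gamma_\lambda=0$, a contradiction.\qed

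\subsection{Proof of Theorem \ref{thm:noncentral}}

Under \eqref{eq:reg} the bridge makes exactly one large step, as in the theory of subexponential distributions \cite{CNW73}. This allows us to linearize $\varphi(B)$ in the high frequencies of $B$.

\medskip
\textit{Step 1: the variance.} We show by induction that $C^{(q)}_\ell:=\Gamma_\ell^{(q)}/n_\ell\sim qC_\ell$. If this holds for $q$, then $C^{(q)}$ also satisfies \eqref{eq:reg}. By \eqref{eq:sym} and \eqref{eq:walk},
\[
C^{(q+1)}_\ell=\sum_\lambda\Gamma^{(q)}_\lambda\sum_{\mu\ge\lambda}g(\lambda,\ell;\mu)\,C_\mu+\sum_\mu\Gamma_\mu\sum_{\lambda>\mu}g(\mu,\ell;\lambda)\,C^{(q)}_\lambda .
\]
The inner sums involve only indices at least $\ell/2$, so they are $O(C_\ell)$ uniformly in the outer index. For a fixed outer index they involve only indices at bounded distance from $\ell$, so they are equivalent to $C_\ell$ and to $qC_\ell$ respectively. Dominated convergence gives $C_\ell^{(q+1)}\sim(q+1)C_\ell$. Consequently
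\[
\sigma_\ell^2\sim\Gamma_\ell\sum_{q=1}^pq\,q!\,a_q^2=\Gamma_\ell\,\E[\varphi'(N)^2].
\]

\textit{Step 2: a conditionally Gaussian approximation.} Fix an integer $R$. Write $B=B'+B''$ with $B':=\sum_{\lambda\le R}\Pi_\lambda B$. These two fields are independent and isotropic. The field $G_y:=\E[\varphi'(B_y)\mid B']$ is a polynomial in $B'_y$, and has no frequency above $pR$. Set $U_\ell:=\Pi_\ell[GB''](x)$. Given $B'$, this variable is centered Gaussian with variance
\[
n_\ell\sum_{\mu>R}C_\mu\,\|\Pi_\mu(Gz_{\ell,x})\|^2=(1+o(1))\,\Gamma_\ell\int G_y^2\,z_{\ell,x}(y)^2\,dy .
\]
Indeed, only the terms with $|\mu-\ell|\le pR$ are non-zero, and the $o(1)$ is bounded by a deterministic null sequence. Using \eqref{eq:weak}, we get
\[
\E[U_\ell^2]/\Gamma_\ell\to\E[G_x^2],\qquad U_\ell/\sqrt{\Gamma_\ell}\overset{d}{\longrightarrow}N\Big(\int G_y^2\,\nu_x(dy)\Big)^{1/2}.
\]

\textit{Step 3: removing the cut-off.} Let $K''$ be the covariance of $B''$. Gaussian integration by parts gives $\E[\varphi(B_y)B''_{y'}\mid B']=K''(y,y')G_y$. Hence $\E[Y_\ell U_\ell]=\E[U_\ell^2]$, and
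\[
\lim_{\ell\to\infty}\E[(Y_\ell-U_\ell)^2]/\Gamma_\ell=\E[\varphi'(B_x)^2]-\E[G_x^2]=\E\int(\varphi'(B_y)-G_y)^2\,\nu_x(dy).
\]
This tends to zero as $R\to\infty$, by martingale convergence. The stated convergence in law follows. Finally, Step 1 and \eqref{eq:walk} give $\Pb(Z_1=\lambda,Z_p=\ell)/\Gamma_\ell\to(p-1)\Gamma_\lambda$. For $p\ge2$, condition (b) of Theorem \ref{thm:main} therefore fails. The limit is centered with variance one, so it is not Gaussian.\qed

\section{Examples}\label{sec:ex}

Both examples rest on one estimate. Given $\xi_1=\lambda_1,\dots,\xi_q=\lambda_q$, the probability that $Z_q=\ell$ is the coefficient of $P_\ell$ in $P_{\lambda_1}\cdots P_{\lambda_q}$. It vanishes unless $j:=\lambda_1+\dots+\lambda_q-\ell\ge0$. Evaluate the expansion of this product at $\cosh\varepsilon$, where all its terms are non-negative. By \eqref{eq:cosh},
\begin{equation}\label{eq:paths}
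\Pb(\xi_1=\lambda_1,\dots,\xi_q=\lambda_q,\ Z_q=\ell)\le c_{d,q,\varepsilon}\,e^{\varepsilon j}(\ell+1)^\kappa\prod_{i=1}^q\frac{\Gamma_{\lambda_i}}{(\lambda_i+1)^\kappa}.
\end{equation}
When $j=0$ the two sides have the same order, as one sees by comparing leading coefficients. We also note from \eqref{eq:walk} that
\begin{equation}\label{eq:two}
\Pb(Z_1=0,Z_q=\ell)=\Gamma_0\Gamma_\ell^{(q-1)},\qquad\Pb(Z_1=\lambda,Z_q=\ell)\le\sum_{|\mu-\ell|\le\lambda}\Gamma_\mu^{(q-1)} .
\end{equation}

\begin{example}[Exponential spectra]\label{ex:exp}
Let $C_\ell\asymp(\ell+1)^\alpha e^{-a\ell}$ for $\ell\ge0$, with $a>0$ and $\alpha\in\R$. Put $\beta:=\alpha+\kappa$ and $u(\ell):=(\ell+1)^\beta$. The ordinary convolution powers of $u$ satisfy
\[
u^{*q}(\ell)\asymp\begin{cases}(\ell+1)^{q(\beta+1)-1}&\text{if }\beta>-1,\\ (\ell+1)^{-1}\log^{q-1}(\ell+2)&\text{if }\beta=-1,\\ (\ell+1)^\beta&\text{if }\beta<-1.\end{cases}
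\]
In all three cases $\sum_{j\ge0}e^{-aj/2}u^{*q}(\ell+j)\asymp u^{*q}(\ell)$. Summing \eqref{eq:paths} with $\varepsilon=a/2$, and keeping only $j=0$ for the lower bound, we get
\[
\Gamma_\ell^{(q)}\asymp(\ell+1)^\kappa e^{-a\ell}u^{*q}(\ell).
\]
If $\beta\ge-1$, then \eqref{eq:two} gives \eqref{eq:escape} for every $q\ge2$. If $\beta<-1$, then $\Pb(Z_1=0,Z_p=\ell)\asymp\sigma_\ell^2$ for $p\ge2$. By Theorem \ref{thm:main}, for every polynomial of degree at least two,
\[
\widetilde Y_\ell\overset{d}{\to}N(0,1)\iff\alpha\ge-\frac{d+1}2 .
\]
\end{example}

\begin{example}[Heat kernel covariance]\label{ex:heat}
Let $C_\ell$ be proportional to $e^{-t\ell(\ell+2\kappa)}$, $t>0$, so that $B$ is white noise smoothed by the heat semigroup. If $\lambda_1+\dots+\lambda_q=m$, the product in \eqref{eq:paths} has the order of
\[
\prod_{i=1}^q(\lambda_i+1)^\kappa\ \exp\Big(-\frac{tm^2}q-2\kappa tm-t\sum_{i=1}^q\Big(\lambda_i-\frac mq\Big)^2\Big).
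\]
The sum over all such $q$-tuples is at most a constant times $(m+1)^{q\kappa}e^{-tm^2/q-2\kappa tm}$. This order is already attained by a single tuple with entries in $\{\lfloor m/q\rfloor,\lceil m/q\rceil\}$ and $\lambda_1=\lfloor m/q\rfloor$. Summing over $m=\ell+j$, we find
\[
\Gamma_\ell^{(q)}\asymp(\ell+1)^{(q+1)\kappa}e^{-t\ell^2/q-2\kappa t\ell}\asymp\Pb(Z_1=\lfloor\ell/q\rfloor,\ Z_q=\ell).
\]
For $q\ge2$, the first relation and \eqref{eq:two} give \eqref{eq:escape}, so that $\widetilde Y_\ell[q]\overset{d}{\to}N(0,1)$. The second shows that $\Pb(Z_1=\lfloor\ell/q\rfloor\mid Z_q=\ell)$ is bounded away from zero. This proves Theorem \ref{thm:strong}(i). Here the Gaussian limit is due to the angular factor alone.
\end{example}

\section{Going beyond the sphere}\label{sec:beyond}

Step 1 of Proposition \ref{prop:key} used the inequality $n_\ell\le c\max(n_\lambda,n_\mu)$, which fails on product spaces. We exploit this with a sum of fields whose covariances are separable in the sense of \cite{LMNP}. Each of them has a high frequency in one coordinate, and a widely spread but much lower frequency in the others.

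\begin{proof}[Proof of Theorem \ref{thm:strong}(ii)]
View $\Sp^3$ as the unit sphere of $\C^2$. Under $U(2)$, the space $L^2(\Sp^3;\C)$ is the sum of the pairwise inequivalent irreducible spaces $H(m,m')$ of harmonic polynomials of bidegree $(m,m')$, see \cite[Chapter 12]{Ru80}. The space $H(m,0)$ has dimension $m+1$ and normalized reproducing kernel $\langle x,y\rangle^m$. The normalized kernel of $H(\mu,\mu)$ is $L_\mu(2|\langle x,y\rangle|^2-1)$, where $L_\mu$ is the Legendre polynomial. For uniform $y$, the variable $|\langle x,y\rangle|^2$ is uniform in $[0,1]$. The frequencies of $\mathbb M=(\Sp^3)^q$ are the tensor products of $q$ such spaces, so we are in the setting of Section \ref{sec:other}.

\medskip
\textit{Step 1: the field.} For $j\ge1$ let $k_j:=j^{-1}\sum_{\mu=j}^{2j-1}L_\mu$. Since $k_j(1)=1$, we can choose integers $1\le m_1<m_2<\cdots$ such that
\[
\theta_j:=(m_j+1)\int_0^1k_j(2t-1)^{q-1}\,t^{m_j}\,dt\in\Big[1-\frac1{2j},1\Big].
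\]
Let $W_{j,i}$, for $j\ge1$ and $1\le i\le q$, be independent circular complex Gaussian fields on $\mathbb M$ with
\[
\E\big[W_{j,i}(x)\overline{W_{j,i}(y)}\big]=K_{j,i}(x,y):=\langle x_i,y_i\rangle^{m_j}\prod_{i'\ne i}k_j\big(2|\langle x_{i'},y_{i'}\rangle|^2-1\big).
\]
Put $b_j:=(2^{j+1}q)^{-1/2}$ and $B:=\sum_{j,i}b_j(W_{j,i}+\overline{W_{j,i}})$. This is a real invariant Gaussian field with unit variance and continuous covariance $\sum_{j,i}b_j^2(K_{j,i}+\overline{K_{j,i}})$. We consider the frequencies $\ell_j:=H(m_j,0)^{\otimes q}$. By separability and the definition of $\theta_j$,
\begin{equation}\label{eq:theta}
\text{the coefficient of }P_{\ell_j}\text{ in }\prod_{i=1}^qK_{j,i}\text{ equals }\theta_j^q .
\end{equation}

\textit{Step 2: condition \eqref{eq:MP} holds.} Every frequency has a charge in $\mathbb Z^q$: multiplying $x_i$ by a unit complex number $\omega$ multiplies its kernel by $\omega$ raised to the $i$th coordinate of the charge. Charges add up along the walk. The charge of a step has exactly one non-zero coordinate, of the form $\pm m_{j'}$. Say that a step has type $(j,i)$ if this coordinate is the $i$th and equals $+m_j$. This has probability $b_j^2$, and the conditional law of the step is then given by the expansion of $K_{j,i}$.

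The charge of $\ell_j$ is $(m_j,\dots,m_j)$. So $Z_q=\ell_j$ forces the steps to have types $(j,\tau(1)),\dots,(j,\tau(q))$ for some permutation $\tau$. By \eqref{eq:theta},
\begin{equation}\label{eq:Zq}
\Pb(Z_q=\ell_j)=q!\,b_j^{2q}\,\theta_j^q .
\end{equation}
Given these types, and for $1\le r\le q-1$, the law of $Z_r$ is given by the expansion of $K_{j,\tau(1)}\cdots K_{j,\tau(r)}$. This kernel is separable, and its factor in the coordinate $\tau(q)$ is $k_j^r$. The atoms of the law are therefore bounded by the largest Legendre coefficient of $k_j^r$.

Now $k_j^r$ has degree less than $2qj$, and $k_j^{r-1}$ is a convex combination of the $L_\lambda$. Using \eqref{eq:sym} with $d=2$, the coefficient of $L_n$ in $L_\lambda k_j$, for $n<2qj$, is
\[
\frac1j\sum_{\mu=j}^{2j-1}g(\lambda,\mu;n)=\frac1j\sum_{\mu=j}^{2j-1}\frac{2n+1}{2\mu+1}\,g(\lambda,n;\mu)\le\frac{2q}j .
\]
Summing over $\tau$ and dividing by \eqref{eq:Zq}, we obtain
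\[
\max_{1\le r\le q-1}\sup_\lambda\Pb(Z_r=\lambda\mid Z_q=\ell_j)\le\frac{2q}{j\,\theta_j^q}\longrightarrow0 .
\]

\textit{Step 3: the limit.} Let $Q_j:=\prod_{i=1}^qW_{j,i}(x)$. The factors are independent, so Wick's formula gives
\[
\E\big[H_q(B_y)\overline{Q_j}\big]=q!\prod_{i=1}^q\E\big[B_y\overline{W_{j,i}(x)}\big]=q!\,b_j^q\prod_{i=1}^qK_{j,i}(y,x).
\]
By \eqref{eq:theta}, $\E[Y_{\ell_j}[q]\,\overline{Q_j}]=q!\,b_j^q\theta_j^q$. By \eqref{eq:Zq}, $\E|Y_{\ell_j}[q]|^2=q!^2b_j^{2q}\theta_j^q$. Since $\E|Q_j|^2=1$,
\[
\E\big|\widetilde Y_{\ell_j}[q]-Q_j\big|^2=2-2\theta_j^{q/2}\longrightarrow0 .
\]
Thus $\widetilde Y_{\ell_j}[q]$ converges in law to a product $Q$ of $q$ independent standard complex Gaussian variables. The law of $Q$ is rotation invariant and $\E|Q|^4=2^q$. Hence the real part of $Q$ has kurtosis $3\cdot2^{q-1}\neq3$, and neither it nor $Q$ is Gaussian.
\end{proof}

\section*{Appendix}

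\begin{proof}[Proof of Lemma \ref{lem:sum}]
The argument combines Gaussian decoupling \cite{Kw87} with a simple case of the lower moment bounds of Lata{\l}a \cite{La06}. We give the details. Let $k\ge2$. The constants $c$ below depend only on $p$, and not on $k$.

By hypercontractivity, $\|F_n\|_{L^k}\to\|N\|_{L^k}$. The Ornstein--Uhlenbeck semigroup is a contraction of $L^k$, and maps $F_n$ to $\sum_qe^{-qt}I_q(f_{q,n})$. Taking $t=1,\dots,p$ and inverting a Vandermonde matrix, we get $\|I_q(f_{q,n})\|_{L^k}\le c\|F_n\|_{L^k}$.

Fix $q\ge2$ and write $f=f_{q,n}$. Let $X_1,\dots,X_q$ be independent copies of $X$, and let $T$ be the linear isometry with $T(h_1\otimes\dots\otimes h_q)=X_1(h_1)\cdots X_q(h_q)$. For $\epsilon\in\{\pm1\}^q$, let $I_q^\epsilon$ be the multiple integral with respect to the isonormal process $q^{-1/2}\sum_i\epsilon_iX_i$. Then
\[
2^{-q}\sum_\epsilon\epsilon_1\cdots\epsilon_q\,I_q^\epsilon(f)=q!\,q^{-q/2}\,T(f).
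\]
For $f=h^{\otimes q}$ this follows from the addition formula for Hermite polynomials, and it extends to symmetric $f$ by linearity and density. Hence $\|T(f)\|_{L^k}\le c\|F_n\|_{L^k}$.

Let $\|e\|=1$. The conditional expectation of $T(f)$ given $X_1(e),X_2,\dots,X_q$ is $X_1(e)\,T'$, where $T'$ is the analogous form in $X_2,\dots,X_q$ with kernel $f\otimes_1e$. Given $X_3,\dots,X_q$, the variable $T'$ is centered Gaussian, and its conditional variance has mean $\|f\otimes_1e\|^2$. Jensen's inequality gives $\|T'\|_{L^k}\ge\|N\|_{L^k}\|f\otimes_1e\|$. Since $X_1(e)$ and $T'$ are independent,
\[
\|N\|_{L^k}^2\,\|f\otimes_1e\|\le\|T(f)\|_{L^k}\le c\,\|F_n\|_{L^k}.
\]
Therefore $\limsup_n\sup_{\|e\|=1}\|f_{q,n}\otimes_1e\|\le c/\|N\|_{L^k}$, which tends to zero as $k\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy. \emph{Special Functions}. Cambridge University Press, 1999.

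\bibitem{CNW73} J. Chover, P. Ney and S. Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{DMM26} S. Di Lillo, L. Maini and D. Marinucci. Phase transitions in the fluctuations of functionals of random neural networks. arXiv:2604.19738, 2026.

\bibitem{FK07} S. Foss and D. Korshunov. Lower limits and equivalences for convolution tails. \emph{Ann. Probab.} 35 (2007), 366--383.

\bibitem{Kw87} S. Kwapie\'n. Decoupling inequalities for polynomial chaos. \emph{Ann. Probab.} 15 (1987), 1062--1071.

\bibitem{La06} R. Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34 (2006), 2315--2331.

\bibitem{LMNP} N. Leonenko, L. Maini, I. Nourdin and F. Pistolato. Limit theorems for $p$-domain functionals of stationary Gaussian fields. arXiv preprint, February 2024.

\bibitem{MP08} D. Marinucci and G. Peccati. High-frequency asymptotics for subordinated stationary fields on an Abelian compact group. \emph{Stochastic Process. Appl.} 118 (2008), 585--613.

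\bibitem{MP10} D. Marinucci and G. Peccati. Group representations and high-resolution central limit theorems for subordinated spherical random fields. \emph{Bernoulli} 16 (2010), 798--824.

\bibitem{MP11} D. Marinucci and G. Peccati. \emph{Random Fields on the Sphere: Representation, Limit Theorems and Cosmological Applications}. Cambridge University Press, 2011.

\bibitem{MR15} D. Marinucci and M. Rossi. Stein--Malliavin approximations for nonlinear functionals of random eigenfunctions on $\Sp^d$. \emph{J. Funct. Anal.} 268 (2015), 2379--2420.

\bibitem{MW14} D. Marinucci and I. Wigman. On nonlinear functionals of random spherical eigenfunctions. \emph{Comm. Math. Phys.} 327 (2014), 849--872.

\bibitem{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NuP05} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

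\bibitem{PT05} G. Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. 1857, Springer, 2005, 247--262.

\bibitem{Ru73} W. Rudin. Limits of ratios of tails of measures. \emph{Ann. Probab.} 1 (1973), 982--994.

\bibitem{Ru80} W. Rudin. \emph{Function Theory in the Unit Ball of $\C^n$}. Springer, 1980.

\bibitem{Sz} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
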